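\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\B}{\mathcal B}
\newcommand{\cB}{\mathcal B^\vee}
\newcommand{\bA}{\mathbb A}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\Nv}{\mathcal N}
\newcommand{\BE}{\mathcal E}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\sAlg}{\mathbf{Alg}^{\mathrm{st}}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Dk}{\mathbf D(k)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
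\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul equivalence and strictification]{Koszul equivalence and strictification for algebras over infinity-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffbeck and Moerdijk defined algebras over a linear $\infty$-operad as presheaves on a category of trees, and related them to coalgebras by a bar-cobar adjunction. In this paper, we turn this adjunction into an equivalence of $\infty$-categories, over any commutative ring and for coloured $\infty$-operads with operations of all arities. We prove that both sides are equivalent to the $\infty$-category of algebras over an enriched $\infty$-operad in the sense of Haugseng. The equivalence uses a stronger notion of $\infty$-coalgebra than the original one. We show that this change is necessary, and that the original notion describes algebras up to Andr\'e--Quillen homology.
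\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to determine the homotopy theory of algebras over a linear $\infty$-operad, and to show that Koszul duality for these algebras is an equivalence of $\infty$-categories. The notions involved are due to Hoffbeck and Moerdijk~\cite{HM1,HM2}. For them, a preoperad is a presheaf $X$ of chain complexes on a category $\bA$ of trees, together with maps $X(S\circ_eT)\to X(S)\otimes X(T)$. A prealgebra over $X$ is a presheaf $M$ on a larger category $\bR$, together with a map
$$M(T)\to X(S)\otimes\bigotimes_\ell M(T_\ell)$$
for each way of cutting $T$ into a lower part $S$ and upper parts $T_\ell$. One speaks of $\infty$-operads and $\infty$-algebras when these maps are quasi-isomorphisms. Copresheaves give the dual notions.

The main result of~\cite{HM2}, its Theorem~7.3, concerns uncoloured operads over a field, without operations of arity $0$ or $1$. It has three parts. First, there is an adjunction $\cB\dashv\B$ between conilpotent precoalgebras over $\B X$ and prealgebras over $X$. (We absorb a suspension in the notation $\B X$.) Secondly, the unit and counit are quasi-isomorphisms. Thirdly, the adjunction is said to restrict to $\infty$-coalgebras and $\infty$-algebras. This does not yet give an equivalence of homotopy theories, because $\cB$ does not preserve quasi-isomorphisms. We will see that the third part fails for the same reason. Moreover, the constructions average over automorphism groups of trees, so they have to be read in characteristic zero.

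We will work over any commutative ring $k$, with colours and with all arities. Conilpotent copresheaves are then replaced by a divided power version, and we need a cofibrancy condition for the actions of the automorphism groups, which we call \emph{normality}. Over a field of characteristic zero neither of these makes any difference. The \emph{weak equivalences} of copresheaves are the maps generated by the filtered quasi-isomorphisms, and a normal precoalgebra is a \emph{strong} $\infty$-coalgebra if its structure maps are weak equivalences. Write $\Coalg(Y)$ for the $\infty$-category of strong $\infty$-coalgebras over $Y$ up to weak equivalence, and $\Alg(X)$ for that of $\infty$-algebras over $X$ up to quasi-isomorphism.

\begin{theoremintro}
Let $X$ be an $\infty$-operad over a commutative ring. The cobar construction is an equivalence of $\infty$-categories
$$\Coalg(Y)\simeq\Alg(X)$$
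in each of the following cases:
\begin{enumerate}
\item $Y=\B X$, and $X$ is normal or has no nullary operations;
\item $Y$ is any normal precooperad with a quasi-isomorphism $\cB Y\to X$.
\end{enumerate}
In the first case the inverse is given by the bar construction. A precooperad as in the second case exists for every $X$.
\end{theoremintro}

\noindent(See Theorems~\ref{T:bar} and~\ref{T:general}.) Hoffbeck and Moerdijk point out that their algebras have not been compared with the algebras over enriched $\infty$-operads of Haugseng~\cite{Ha}. Our second result provides this comparison (Theorem~\ref{T:strict}). Let $\Dk$ be the derived $\infty$-category of $k$.

\begin{theoremintro}
Every $\infty$-operad $X$ is naturally quasi-isomorphic to a cofibrant differential graded operad $Q_X$, and $\Alg(X)$ is equivalent to Haugseng's $\infty$-category of $Q_X$-algebras in $\Dk$. Any quasi-isomorphism $X\to X'$ induces an equivalence $\Alg(X)\simeq\Alg(X')$.
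\end{theoremintro}

No assumption on the symmetric group actions is made here. For example, the $\infty$-algebras over the nerve of the commutative operad are the non-unital $E_\infty$-algebras, in every characteristic. Operads without an augmentation are treated in Corollary~\ref{C:unital}.

Finally, we describe what happens with the original notion of $\infty$-coalgebra (Proposition~\ref{P:counter} and Theorem~\ref{T:homology}).

\begin{theoremintro}
Let $X$ be any $\infty$-operad as in~\cite{HM2}, over a field of characteristic zero.
\begin{enumerate}
\item There is a conilpotent $\infty$-coalgebra over $\B X$ whose cobar construction is not an $\infty$-algebra.
\item The $\infty$-category of conilpotent $\infty$-coalgebras over $\B X$ up to quasi-isomorphism is the localisation of $\Alg(X)$ at the isomorphisms in Andr\'e--Quillen homology.
\end{enumerate}
\end{theoremintro}

For strict algebras and coalgebras, results of this kind have a long history. The use of filtered quasi-isomorphisms and of weak equivalences detected by the cobar construction goes back to Hinich~\cite{Hi}; see also Positselski~\cite{Po}. Operadic versions are due to Vallette~\cite{V} and to Drummond-Cole and Hirsh~\cite{DH}, who also treat the localisation at quasi-isomorphisms. Le Grignou and Roca i Lucio~\cite{LR} extend them to quasi-planar cooperads over any field, and Fresse~\cite{F} constructs cobar-bar resolutions of strict algebras over a ring. The $\infty$-categorical duality studied by Heuts~\cite{He} and by Petersen, Roca i Lucio and Yalin~\cite{PRY1,PRY2} involves different categories of coalgebras, and is an equivalence only under completeness conditions.

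Structure maps in the direction used here appear in Leinster's homotopy algebras~\cite{Le}, and related strictification results for (co)operads are proved in~\cite{C,FG,HM1}. The Koszul property of the category of reduced trees and edge contractions is due to Livernet~\cite{Li}. From~\cite{HM1,HM2} we take the strategy of proving duality for bare presheaves first, as well as the two combinatorial facts about trees in Section~\ref{S:trees}, which we extend to all valences. We do not construct model structures, and we make no claim about precooperads which are neither normal nor bar constructions. The results that we use from the literature on cofibrant complexes and strict algebras are stated in the appendix.

\section{Trees and their faces}\label{S:trees}

Throughout, $k$ is a commutative ring and complexes are unbounded. We follow the Koszul sign rule, and write $(-1)^x$ for the sign given by the degree of $x$.

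\subsection{The categories $\bA$ and $\bR$}
Fix a set of colours and a number $m\in\{0,1,2\}$. By a \emph{tree} we mean a finite rooted tree as in~\cite{HeM}, with coloured edges, in which each vertex has at least $m$ inputs. The setting of~\cite{HM2} is that of one colour and $m=2$. We write $|T|$ for the number of vertices of $T$ and $\lambda T$ for its set of leaves. A \emph{corolla} is a tree with one vertex, and $C_v$ is the corolla around a vertex $v$. There is one tree $\eta$ without vertices for each colour. We leave colours implicit in expressions such as $M(\eta)$ and $A^{\otimes\lambda T}$.

Contracting an inner edge $e$ gives an \emph{inner face} $\partial_eT\to T$. A \emph{top vertex} is a vertex $v$ all of whose inputs are leaves, and removing it together with these inputs gives a \emph{top face} $\partial_vT\to T$. The category $\bA$ is generated by the inner faces and the colour preserving isomorphisms, and $\bR$ is generated by $\bA$ and the top faces. A composite of top faces is a \emph{pruning}, written $S\subseteq T$.

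All morphisms of $\bR$ are monomorphisms, and we refer to subobjects as \emph{faces}. Each morphism factors as a morphism of $\bA$ followed by a pruning, uniquely up to unique isomorphism. So a face of $T$ is given by a pruning and a set of its inner edges to be contracted.

\subsection{Grafting}
For a pruning $S\subseteq T$ and a leaf $\ell$ of $S$, let $T_\ell$ be the part of $T$ with root $\ell$. Then $T$ is the grafting $S\circ(T_\ell)$. As in~\cite[Lemma~6.1]{HM2}, grafting is an equivalence of categories
\begin{equation}\label{E:graft}
S/\bA\times\prod_{\ell\in\lambda S}T_\ell/\bR\ \simeq\ T/\bR.
\end{equation}
To obtain the inverse, take $\beta:T\to U$ and factor $S\to U$ as $S\to S'\subseteq U$ with the first map in $\bA$. Then $\beta$ is the grafting of $S\to S'$ and its restrictions $T_\ell\to U_\ell$. In the same way $S/\bA\times T/\bA\simeq(S\circ_eT)/\bA$ for the grafting of $T$ onto a leaf $e$ of $S$.

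\subsection{Orientations}
Let $o(T)=\bigotimes_e k\cdot e$, where $e$ has degree $1$ and runs over the edges of $T$ which are not leaves. These are the output edges of the vertices, so $o(T)$ is free of rank one in degree $|T|$. Write $i_e$ for the map of degree $-1$ which deletes the factor $e$. For an inner or top face $d:S\to T$ define $\partial_d:o(T)\to o(S)$ by
$$\partial_d=i_e\ \text{ if $d$ contracts $e$},\qquad \partial_d=-i_e\ \text{ if $d$ removes the vertex with output $e$}.$$
The \emph{codimension} of a morphism $S\to T$ is $|T|-|S|$. For $\gamma:R\to T$ put
\begin{equation}\label{E:K}
K(\gamma)=\bigoplus_{R\to S\to T}o(S),\qquad\partial=\sum_d\partial_d.
\end{equation}
Here $S$ runs over the faces of $T$ through which $\gamma$ factors, and $d$ runs over the inclusions of codimension one between such faces. For $m=2$ the next lemma is contained in~\cite[Lemma~5.2]{HM2}; we give a different proof.

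\begin{lemma}\label{L:K}
If $\gamma$ is not an isomorphism, then $K(\gamma)$ is an acyclic complex.
\end{lemma}

\begin{proof}
First let $R=\eta$. Write $K(T)$ for $K(\eta\to T)$ and $K^+(T)$ for $K(T)/o(\eta)$. Let $T=C\circ(T_\ell)$, where $C$ is the corolla at the root. By induction, each $K(T_\ell)$ is a complex. A face $S\ne\eta$ of $T$ amounts to one of two choices for each $\ell$: either a face of $T_\ell$, grafted onto $\ell$, or a face of $T_\ell$ other than $\eta$, grafted onto $\ell$ with $\ell$ then contracted. Contracting $\ell$ leads from the first choice to the second. Since the maps $i_e$ anticommute, we obtain an isomorphism compatible with $\partial$,
$$K^+(T)\cong o(C)\otimes\bigotimes_\ell D_\ell,$$
where $D_\ell$ is the desuspended cone of the projection $K(T_\ell)\to K^+(T_\ell)$. The inclusion of the kernel $o(\eta)=k$ into $D_\ell$ is a homotopy equivalence. So $K^+(T)$ is a complex and $o(C)\to K^+(T)$ is a quasi-isomorphism.

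On a face with two vertices, root $r$ and inner edge $e$, we have $\partial\partial=-i_r(i_e-i_e)=0$. Hence $K(T)$ is a complex as well. It is acyclic because $\partial$ maps $o(C)$ isomorphically onto $o(\eta)$.

In general, factor $\gamma$ as $R\to R'\subseteq T$. By~\eqref{E:graft},
$$K(\gamma)\cong K(R\to R')\otimes\bigotimes_{\ell\in\lambda R'}K(T_\ell).$$
The first factor is the tensor product of $o(R)$ with one copy of $k\xrightarrow{\cong}k$ for each edge contracted by $R\to R'$. If $\gamma$ is not invertible, one of the factors is therefore contractible.
\end{proof}

\subsection{Oriented categories}
It is useful to isolate the properties found so far. We call a small category $\bC$ \emph{oriented} if its morphisms are monomorphisms, each object has finitely many faces and automorphisms, and the following data are given.
\begin{itemize}
\item A natural number $|T|$ for each object, such that isomorphisms have codimension zero and all other morphisms have positive codimension.
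\item Free modules $o(T)$ of rank one in degree $|T|$, and isomorphisms $\partial_d:o(T)\to o(S)$ of degree $-1$ for $d:S\to T$ of codimension one. These are natural for isomorphisms and satisfy the conclusion of Lemma~\ref{L:K}.
\end{itemize}
Thus $\bA$ and $\bR$ are oriented, and so are their slices $S/\bA$ and $S/\bR$. A finite product of oriented categories is oriented, with $o(S,T)=o(S)\otimes o(T)$, since $K(\gamma,\gamma')=K(\gamma)\otimes K(\gamma')$.

A \emph{covering} $g:\bD\to\bC$ is a faithful functor which induces equivalences $D/\bD\simeq gD/\bC$, together with natural isomorphisms $o(D)\cong o(gD)$ of degree zero commuting with the maps $\partial_d$. The projection $S/\bA\to\bA$ is a covering. By~\eqref{E:graft}, so are the grafting functors
\begin{equation}\label{E:cover}
C/\bA\times C'/\bA\to\bA\qquad\text{and}\qquad g_C:C/\bA\times\prod_{\ell\in\lambda C}\eta/\bR\to\bR
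\end{equation}
for corollas $C$ and $C'$, and their iterates.

\section{The bar-cobar adjunction over a ring}\label{S:adj}

In this section and the next, $\bC$ is an oriented category.

\subsection{Presheaves and divided copresheaves}
A \emph{collection} $V$ is a contravariant functor from the groupoid of isomorphisms of $\bC$ to complexes. Define a new collection by
$$FV(S)=\bigoplus_{[T]}k\bC(S,T)\otimes_{\Aut T}V(T)=\bigoplus_{[\alpha:S\to T]}V(T)_{\Aut\alpha}.$$
The sums run over isomorphism classes, and $\Aut\alpha$ is the group of automorphisms of $T$ under $S$. We write elements as $[\alpha,x]$, so that $[\phi\alpha,x]=[\alpha,\phi^*x]$ for an isomorphism $\phi$.

The functor $F$ is a monad under composition of morphisms, and its algebras are the presheaves on $\bC$. It is also a comonad. The counit $\pi$ sends $[\gamma,x]$ to $\gamma^*x$ if $\gamma$ is invertible and to $0$ otherwise. The comultiplication is
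$$\Delta[\gamma,x]=\sum_{\beta\alpha=\gamma}[\alpha,[\beta,x]],$$
with one term for each face $\beta$ through which $\gamma$ factors. A \emph{divided copresheaf} is a coalgebra $\delta:N\to FN$ for this comonad. We write $\delta_i$ for the part of $\delta$ of codimension $i$.

As a monad and as a comonad, $F$ commutes with restriction $g^*$ along coverings and with external products $(V\boxtimes V')(S,T)=V(S)\otimes V'(T)$. So both operations are defined on divided copresheaves.

\subsection{Normality}
A collection or presheaf $V$ is \emph{normal} if each $V(T)$ is cofibrant as a complex of $k[\Aut T]$-modules (see Appendix~\ref{A:cof}). An \emph{admissible filtration} of a divided copresheaf $N$ is an exhaustive filtration $0=N_{-1}\subseteq N_0\subseteq N_1\subseteq\cdots$ by subcollections such that
$$\gr N\text{ is normal}\qquad\text{and}\qquad\delta_i(N_p)\subseteq F(N_{p-i}).$$
We call $N$ \emph{normal} if it has such a filtration. A \emph{filtered quasi-isomorphism} is a map of divided copresheaves which, for some admissible filtrations, is filtered and induces a quasi-isomorphism on $\gr$. The \emph{weak equivalences} form the smallest class of maps between normal divided copresheaves which contains these and has the two-out-of-three property. Every weak equivalence is a quasi-isomorphism.

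\begin{lemma}\label{L:F}
The functor $F$ preserves normal collections and quasi-isomorphisms between them. Restriction along coverings and external products preserve normal collections and admissible filtrations.
\end{lemma}

\begin{proof}
We have
$$\Hom_{\Aut S}\big(k\bC(S,T)\otimes_{\Aut T}V(T),-\big)=\Hom_{\Aut T}\big(V(T),\Hom_{\Aut S}(k\bC(S,T),-)\big).$$
Since all morphisms are monomorphisms, $\Aut S$ acts freely on $\bC(S,T)$. So this functor preserves surjective quasi-isomorphisms when $V$ is normal. The other statements follow from (C1)--(C3) in the appendix.
\end{proof}

\begin{remark}\label{R:zero}
Let $k$ be a field of characteristic zero, and let $\bC$ be one of our categories of trees. Then all collections are normal. The norm map sends $[\alpha,x]$ to the function $\omega$ with $\omega_{\alpha'}=\sum_{\phi\alpha'=\alpha}\phi^*x$, the sum being over isomorphisms $\phi$. It identifies $FV(S)$ with the invariant functions supported on finitely many isomorphism classes, and turns $\Delta$ into $(\Delta\omega)_{\alpha,\beta}=\omega_{\beta\alpha}$. So divided copresheaves are exactly the conilpotent copresheaves of~\cite{HM2}.

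Each of them has the admissible filtration $N_p=\ker\delta_{p+1}$, which is preserved by all maps and by restriction along coverings. On an external product this is the product filtration, since $\delta_p\otimes\delta_q$ is injective on $\gr_p\otimes\gr_q$. With these filtrations, all normality conditions in this paper hold automatically.
\end{remark}

\subsection{The bar and cobar complexes}
For a presheaf $M$, let $\B M$ be the cofree graded $F$-coalgebra $F(M\otimes o)$, with differential
$$\partial[\alpha,x\otimes e]=[\alpha,\partial x\otimes e]+(-1)^x\sum_{d\alpha'=\alpha}[\alpha',d^*x\otimes\partial_de].$$
The sum is over the faces $d$ of codimension one through which $\alpha$ factors. We have $\partial\partial=0$ because $K(\alpha)$ is a complex. Moreover $\Delta\partial=F(\partial)\Delta$, since both sides are sums over the same chains of faces. So $\B M$ is a divided copresheaf.

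For a divided copresheaf $N$, let $\cB N$ be the free graded presheaf $F(\Hom(o,N))$. Given $f:o(T)\to N(T)$, write $\delta_1f(e)$ as a finite sum $\sum[d,f_d(e)]$, with $d:T\to T'$ of codimension one and $f_d:o(T)\to N(T')$. The differential is
$$\partial[\alpha,f]=[\alpha,\partial_Nf]+(-1)^f\sum[d\alpha,f_d\partial_d].$$
Its two parts anticommute. By coassociativity, the square of the second part is a sum over the terms $[\gamma,f_\gamma]$ of $\delta_2f$, in which $f_\gamma$ is composed with the map $\partial\partial$ of $K(\gamma)$. So this square vanishes. In both complexes we call the second part of the differential \emph{external}.

\begin{prop}\label{P:adj}
The functor $\cB$ is left adjoint to $\B$. Both functors commute with restriction along coverings and with external products. The isomorphisms expressing this are associative and symmetric, and are compatible with the unit $\iota$ and the counit $\varepsilon$.
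\end{prop}

\begin{proof}
If we ignore differentials, maps $\psi:N\to\B M$ correspond to maps of collections $t:N\to M\otimes o$, by $\psi=F(t)\delta$. Maps $\varphi:\cB N\to M$ correspond to maps $t':\Hom(o,N)\to M$, by $\varphi[\alpha,f]=\alpha^*t'(f)$. The formula $t(f(e))=t'(f)\otimes e$ is a bijection between the maps $t$ and $t'$. Now $\varphi$ is a chain map if and only if
\begin{equation}\label{E:MC}
\partial t'(f)=t'(\partial_Nf)+(-1)^f\sum d^*t'(f_d\partial_d).
\end{equation}
On the other hand, $\psi$ is a chain map if and only if $\pi\psi\partial=\pi\partial\psi$. If $\partial_de'=e$, then $t(f_d(e))=t'(f_d\partial_d)\otimes e'$. So on $f(e)$ this condition reads
$$t'(\partial_Nf)\otimes e=\partial t'(f)\otimes e+(-1)^{f-1}\sum d^*t'(f_d\partial_d)\otimes e,$$
which is again~\eqref{E:MC}.

At an object $S$, all these formulas involve only $S/\bC$ and its orientation. This gives the statement on coverings. For products, use the shuffle isomorphism for $M\otimes o$ and the map $(f,f')\mapsto f\otimes f'$ for $\Hom(o,N)$. A morphism of codimension one in a product is invertible in all factors but one, so the differentials become those of the tensor products. Finally, the bijection between $t$ and $t'$ comes from the isomorphism $\Hom(o,M\otimes o)\cong M$, which respects tensor products.
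\end{proof}

For $\bC=\bR$ in the situation of Remark~\ref{R:zero}, multiplying the summand of $T$ by $(-1)^{|T|(|T|+1)/2}$ identifies $\B$ with the functor of~\cite[Section~4.2]{HM2}. Hence the left adjoints agree as well.

\section{Duality for presheaves}\label{S:dual}

\begin{theorem}\label{T:lin}
(i) The functor $\B$ sends normal presheaves to normal divided copresheaves, and quasi-isomorphisms between them to filtered quasi-isomorphisms. The functor $\cB$ sends normal divided copresheaves to normal presheaves, and weak equivalences to quasi-isomorphisms.

(ii) For normal $M$, the counit $\varepsilon:\cB\B M\to M$ is a quasi-isomorphism.

(iii) For normal $N$, the unit $\iota:N\to\B\cB N$ is a filtered quasi-isomorphism.

(iv) A map $f$ between normal divided copresheaves is a weak equivalence if and only if $\cB f$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
(i) Filter $\B M$ by the codimension of $\alpha$. Then $\delta_i$ lowers the filtration by $i$, and $\gr\B M=F(M\otimes o)$ with the internal differential only. Filter $\cB N$ by the $\cB N_p$. Then $\gr\cB N=F(\Hom(o,\gr N))$, again with the internal differential only. The statements now follow from Lemma~\ref{L:F}.

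(ii) Composing the two morphisms which index an element, we can write
$$\cB\B M(R)=\bigoplus_{[\gamma:R\to T]}\Hom\big(K(\gamma),M(T)\otimes o(T)\big)_{\Aut\gamma}.$$
Filter this by $\codim\gamma$. The external differential of $\B$ lowers the filtration, and that of $\cB$ is, up to sign, the one induced by $K(\gamma)$. If $\gamma$ is not invertible, the dual of $K(\gamma)$ is acyclic. Since $M(T)$ is cofibrant over $\Aut\gamma$, the summand of $\gamma$ in the associated graded complex is then acyclic by~(C2). The part of filtration zero is $M(R)$, on which $\varepsilon$ is the identity.

(iii) Similarly,
$$\B\cB N(R)=\bigoplus_{[\gamma:R\to T]}\big(\Hom(o(T),N(T))\otimes K(\gamma)\big)_{\Aut\gamma}.$$
Choose an admissible filtration of $N$. Give the elements coming from $N_p(T)$ weight at most $2p+\codim\gamma$. The external differential of $\cB$ lowers $p$ and raises $\codim\gamma$ by one, so it lowers the weight. The associated graded complex is therefore the same direct sum with $\gr N$ in place of $N$, each summand having the differential of a tensor product. This collection is normal: if we filter it further by the codimension of $R\to S$ in~\eqref{E:K}, Lemma~\ref{L:F} applies to the quotients. The map $\delta_i$ lowers $\codim\gamma$ by $i$. So the weight filtration is admissible.

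Now give $N_p$ weight $2p$, which is again an admissible filtration of $N$. For $y\in N_p(R)$, the part of $\iota(y)$ coming from $\delta_i(y)$ has weight at most $2(p-i)+i$. Hence $\iota$ is filtered, and $\gr\iota$ is the inclusion of the summand where $\gamma$ is invertible. The other summands are acyclic by~(C2).

(iv) If $\cB f$ is a quasi-isomorphism, then $\B\cB f$ is a weak equivalence by~(i), and so is $f$ by~(iii). The converse is part of~(i).
\end{proof}

\begin{remark}\label{R:filt}
The filtrations in this proof are natural for filtered maps. Since codimension is additive, they are compatible with coverings and external products.
\end{remark}

\begin{example}
Normality cannot be omitted, even for the trees of~\cite{HM2}. Let $k=\mathbb F_2$, and let $T$ be a binary corolla with a binary corolla grafted onto each leaf. Let $M$ have value $k$ on the trees isomorphic to $T$, and $0$ elsewhere. The tree $T$ has $1+3^2$ faces, which form $7$ orbits under $\Aut T$. So $\cB\B M(\eta)$ has dimension $7$ and is not acyclic, whereas $M(\eta)=0$.
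\end{example}

\section{Algebras and strong coalgebras}\label{S:alg}

\subsection{Operads and algebras}
We follow~\cite[Section~2]{HM2}. A \emph{preoperad} is a presheaf $X$ on $\bA$ with $X(\eta)=k$, together with maps
$$\theta:X(S\circ_eT)\to X(S)\otimes X(T).$$
These are natural in $S$ and $T$, canonical if $S$ or $T$ is $\eta$, and associative in the sense that cutting at two edges does not depend on the order. A \emph{prealgebra} over $X$ is a presheaf $M$ on $\bR$ with maps
$$\tau^S:M(T)\to X(S)\otimes\bigotimes_{\ell\in\lambda S}M(T_\ell)$$
for all prunings $S\subseteq T$. These are natural in $S\in\bA$ and $T_\ell\in\bR$ and canonical for $S=\eta$. For prunings $S\subseteq S'\subseteq T$ they satisfy $(\theta\otimes1)\tau^{S'}=(1\otimes\bigotimes_\ell\tau^{S'_\ell})\tau^S$, up to the order of the factors. Pairs $(X,M)$ form a category in the evident way. For $f:X\to X'$, composing $\tau$ with $f\otimes1$ makes $M$ into a prealgebra $f_!M$ over $X'$.

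An \emph{$\infty$-operad}, or an \emph{$\infty$-algebra} over one, is such an object whose values are cofibrant complexes of $k$-modules and whose structure maps are quasi-isomorphisms. The condition on the values is empty over a field. A map of $\infty$-operads is a quasi-isomorphism as soon as it is one on corollas, and a map of $\infty$-algebras over $X$ is one as soon as it is one at $\eta$.

We write $\Alg(X)$ for the $\infty$-category obtained by inverting the quasi-isomorphisms between $\infty$-algebras over $X$. About such localisations we mostly need to know that functors preserving the inverted maps descend to them, and that natural transformations consisting of inverted maps become equivalences.

\subsection{Nerves}\label{S:nerves}
By a \emph{strict operad} $P$ we mean a coloured differential graded operad in arities $\ge m$, given by partial compositions and without identities. Adjoining identities gives an ordinary operad $P_+$ with the same algebras. We index $P$ by corollas. Its \emph{nerve} is the preoperad $\Nv P(T)=\bigotimes_vP(C_v)$.

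Let $j:X\to\Nv P$ be a map of preoperads and let $A$ be a $P$-algebra. Put
$$\Nv(X,A)(T)=X(T)\otimes A^{\otimes\lambda T}.$$
Morphisms of $\bA$ act on the first factor. A pruning $S\subseteq T$ acts by first applying $\theta:X(T)\to X(S)\otimes\bigotimes_\ell X(T_\ell)$, and then letting each $X(T_\ell)$ act on $A^{\otimes\lambda T_\ell}$ through $j$. Naturality and associativity of $\theta$, and associativity of the action, show that this is a presheaf on $\bR$, and that $\theta\otimes1$ makes it a prealgebra over $X$. It is an $\infty$-algebra if $X$ is an $\infty$-operad and the complexes underlying $A$ are cofibrant.

Let $\BE$ be the Barratt--Eccles operad, regarded as a coloured operad by ignoring the colours. It acts on $k$ through its augmentation. Write $E(T)=\bigotimes_v\BE(C_v)$, both for $\Nv\BE$ and for $\Nv(\Nv\BE,k)$. It is normal by~(C4). For an $\infty$-algebra $M$ over $X$, the augmentation gives a natural quasi-isomorphism of pairs
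\begin{equation}\label{E:normalise}
(X\otimes E,M\otimes E)\to(X,M),
\end{equation}
whose source is normal by~(C3). We can push $M\otimes E$ forward to $X$. Hence $\Alg(X)$ is also the localisation of the category of normal $\infty$-algebras over $X$.

\subsection{Cooperads and coalgebras}
In terms of the coverings~\eqref{E:cover}, the structure of a prealgebra is a family of maps of presheaves
\begin{equation}\label{E:tauC}
\tau_C:g_C^*M\to X|_{C/\bA}\boxtimes M^{\boxtimes\lambda C},
\end{equation}
natural for isomorphisms of the corolla $C$. The same applies to $\theta$. Each associativity condition is an equation between maps of presheaves on a product of categories $C/\bA$ and $\eta/\bR$. Replacing presheaves by divided copresheaves everywhere, we obtain the notions of a \emph{precooperad} $Y$ and of a \emph{precoalgebra} $N$ over $Y$. Over a field of characteristic zero these are the conilpotent objects of~\cite{HM2}.

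Since the definitions involve only coverings and external products, Proposition~\ref{P:adj} shows that $\cB\dashv\B$ lifts to an adjunction between pairs $(Y,N)$ and pairs $(X,M)$. Maps over the identity of $\B X$ correspond to maps over $\varepsilon:\cB\B X\to X$. So we get an adjunction
\begin{equation}\label{E:adj}
\varepsilon_!\cB:\mathrm{Precoalg}(\B X)\rightleftarrows\mathrm{Prealg}(X):\B.
\end{equation}
The root edge is a factor of $o(T)$, so our $\B X$ plays the role of $\B(sX)$ in~\cite{HM2}.

A \emph{normal} precooperad is one equipped with an admissible filtration preserved by $\theta$, with $Y(\eta)$ in filtration zero. We call a preoperad or filtered precooperad \emph{weakly normal} if the cofibrancy condition is only imposed on the restrictions to the categories $C/\bA$. If $m\ge1$, an automorphism of a tree which fixes the leaves is trivial, so then every $\infty$-operad is weakly normal.

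Let $Y$ be weakly normal. A precoalgebra $N$ over $Y$ is \emph{normal} if it has an admissible filtration preserved by the maps $\tau$. It is a \emph{strong $\infty$-coalgebra} if in addition each map
$$\tau_C:g_C^*N\to Y|_{C/\bA}\boxtimes N^{\boxtimes\lambda C}$$
is a weak equivalence. Inverting the weak equivalences between strong $\infty$-coalgebras gives the $\infty$-category $\Coalg(Y)$.

\begin{lemma}\label{L:strong}
A normal precoalgebra $N$ is strong if and only if the structure maps of $\cB N$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
These structure maps are the maps $\cB(\tau_C)$. Apply Theorem~\ref{T:lin}(iv) to the domain of $g_C$.
\end{proof}

\begin{theorem}\label{T:bar}
Let $X$ be a weakly normal $\infty$-operad. The adjunction~\eqref{E:adj} restricts to strong $\infty$-coalgebras and normal $\infty$-algebras. There its unit is a weak equivalence and its counit is a quasi-isomorphism. It induces an equivalence
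$$\Coalg(\B X)\simeq\Alg(X).$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:lin} to each $C/\bA$. It shows that $\B X$, filtered by codimension, is weakly normal, and that $\varepsilon:\cB\B X\to X$ is a quasi-isomorphism. If $N$ is strong, $\varepsilon_!\cB N$ is therefore a normal $\infty$-algebra, by Lemma~\ref{L:strong}.

If $M$ is a normal $\infty$-algebra, then $\B M$ is a normal precoalgebra by Remark~\ref{R:filt}. The maps~\eqref{E:tauC} are quasi-isomorphisms between normal presheaves, so $\B$ sends them to weak equivalences. Thus $\B M$ is strong.

By Theorem~\ref{T:lin} for $\bR$, the two functors preserve the maps to be inverted, and the unit and counit belong to these. We conclude using~\eqref{E:normalise}.
\end{proof}

\subsection{The original notion of $\infty$-coalgebra}
In~\cite{HM2} the maps $\tau_C$ are only required to be quasi-isomorphisms. The following shows that Proposition~6.6(ii) and Theorem~7.3(iii) of that paper do not hold with this definition.

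\begin{prop}\label{P:counter}
Let $k$ be a field of characteristic zero, take one colour and $m=2$, and let $X$ be any $\infty$-operad. There is a conilpotent precoalgebra $N$ over $\B X$ whose structure maps are quasi-isomorphisms, but for which $\varepsilon_!\cB N$ is not an $\infty$-algebra.
\end{prop}

\begin{proof}
Choose prunings $T_1\subseteq T_2\subseteq\cdots$ with $|T_n|=n$, and let
$$M=\colim_n k\bR(-,T_n),$$
placed in degree zero. The value of $\B(k\bR(-,T_n))$ at $S$ is $\bigoplus_{\gamma:S\to T_n}K(\gamma)$, which is acyclic for $n>|S|$. Since $\B$ preserves filtered colimits, $\B M$ is acyclic.

Make $M$ into a prealgebra over $X$ by setting $\tau^S=0$ for all $S\ne\eta$. It is not an $\infty$-algebra, because $M(T_1)\ne0$. Let $N=\B M$. Every tree has a leaf, so the structure maps of $N$ are maps between acyclic complexes, hence quasi-isomorphisms. But the counit $\varepsilon_!\cB N\to M$ is a quasi-isomorphism of prealgebras, so its source is not an $\infty$-algebra.
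\end{proof}

\begin{remark}
The two notions agree for connected coalgebras. Let $m=2$, and suppose that $Y(T)$ lies in degrees $\ge|T|$ and $N(T)$ in degrees $\ge|T|+\#\lambda T$. In the source and target of $\cB(\tau_C)$, the summand of a grafted tree $U$ then lies in degrees $>|U|$. So the decreasing filtration by $|U|$ is finite in each degree. If $N$ is normal and $\tau_C$ is a quasi-isomorphism, Lemma~\ref{L:F} now shows that $\cB(\tau_C)$ is one too.
\end{remark}

\section{Strictification of algebras}\label{S:strict}

Call a strict operad $P$ \emph{good} if each $P(C)$ is cofibrant over $\Aut C$ and the operad map $P\otimes\BE\to P$ has a section. For such $P$, let $\sAlg(P)$ be the localisation of the category of strict $P$-algebras at the quasi-isomorphisms. By (S1) in the appendix, we may and will restrict to algebras with cofibrant underlying complexes.

\begin{theorem}\label{T:strict}
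(i) Every $\infty$-operad $X$ has a natural zigzag of quasi-isomorphisms $X\leftarrow WX\to\Nv Q_X$, where $Q_X$ is a good and cofibrant strict operad. There are equivalences
$$\Alg(X)\simeq\sAlg(Q_X)\simeq\Alg_{(Q_X)_+}(\Dk),$$
under which $M(\eta)$ corresponds to the underlying complex.

(ii) If $P$ is good and $j:X\to\Nv P$ is a quasi-isomorphism of $\infty$-operads, then $\Nv(X,-):\sAlg(P)\to\Alg(X)$ is an equivalence.

(iii) For every quasi-isomorphism $f:X\to X'$ of $\infty$-operads, the functor $f_!:\Alg(X)\to\Alg(X')$ is an equivalence.
\end{theorem}

\subsection{The left adjoint of the nerve}\label{S:L}
A map of preoperads $X\to\Nv P$ is determined, through $\theta$, by its components on corollas. Conversely, any equivariant family $X(C)\to P(C)$ extends uniquely to a map of collections compatible with $\theta$. By naturality of $\theta$, the extension commutes with all inner faces if it does so on trees with two vertices. Hence $\Nv$ has a left adjoint $L$. The operad $LX$ is generated by the $X(C)$, subject to the relations $\partial_e^*x=\circ_e(\theta x)$ for $x\in X(C\circ_eC')$.

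Now let $M$ be a prealgebra over $X$ and let $A$ be an $LX$-algebra. Any map $u:M(\eta)\to A$ extends uniquely to a map of collections $M\to\Nv(X,A)$ compatible with $\tau$, namely $(1\otimes u^{\otimes\lambda T})\tau^T$. The extension commutes with inner faces. It commutes with top faces if it does so for the inclusions $r:\eta\to C$ into corollas. So $\Nv(X,-)$ has a left adjoint, also written $L$. The algebra $LM$ is generated by $M(\eta)$, subject to the relations which identify $r^*x$ with the evaluation of $\tau^Cx$, for $x\in M(C)$.

The pair $(LX,LM)$ is functorial in $(X,M)$. The presentations also show that $L$ commutes with forgetting differentials. We write
$$\Omega Y=L\cB Y\qquad\text{and}\qquad\Omega N=L\cB N.$$

\begin{lemma}\label{L:Omega}
Let $Y$ be a normal precooperad and $N$ a normal precoalgebra over it.

(i) The operad $\Omega Y$ is good and cofibrant. The algebra $\Omega N$ is cofibrant, and its complex of indecomposables is $N(\eta)$.

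(ii) If $\cB Y$ is an $\infty$-operad, then the unit $j:\cB Y\to\Nv\Omega Y$ is a quasi-isomorphism. If moreover $N$ is strong, then so is the unit $\cB N\to\Nv(\cB Y,\Omega N)$.
\end{lemma}

\begin{proof}
(i) Put $Z=\Hom(o,Y)$ and $V=\Hom(o,N)$. These collections inherit maps $\theta$ and $\tau$, and $\cB Y=FZ$ and $\cB N=FV$ as graded presheaves. Their restrictions along a covering $g$ are free on $g^*Z$ and $g^*V$. So a map of graded presheaves out of $FZ$ or $FV$ respects the structure maps if and only if its restriction to $Z$ or $V$ does. By Section~\ref{S:L}, such maps into nerves correspond to arbitrary equivariant maps on the $Z(C)$, and to arbitrary maps on $V(\eta)=N(\eta)$. Thus $\Omega Y$ and $\Omega N$ are free on these generators when we forget the differentials. Explicitly,
\begin{align*}
\Omega Y(C)&=FZ'(C),&Z'(T)&=\bigotimes_vZ(C_v),\\
\Omega N&=FV'(\eta),&V'(T)&=Z'(T)\otimes N(\eta)^{\otimes\lambda T}.
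\end{align*}
At $C$ and at $\eta$, the two units are obtained by applying $F$ to the iterated structure maps $Z\to Z'$ and $V\to V'$.

Give $Z'$ and $V'$ the product filtrations, so that the units are filtered. The differential of a generator of filtration $p$ is the image of its differential in the cobar complex. So it is the sum of its internal differential and a decomposable element of filtration at most $p-1$. It follows that
\begin{equation}\label{E:gr}
\gr\Omega Y(C)=F(\gr Z')(C),\qquad\gr\Omega N=F(\gr V')(\eta),
\end{equation}
with the internal differentials only. The collections $\gr Z'$ and $\gr V'$ are normal by (C3) and~(C4). In particular $\Omega Y(C)$ is cofibrant over $\Aut C$.

It also follows that $\Omega Y$ is built by freely attaching the cofibrant complexes $\gr_pZ(C)$, for $p=0,1,\dots$ in turn. So $\Omega Y$ lifts against surjective quasi-isomorphisms of operads, that is, it is cofibrant. In particular $\Omega Y\otimes\BE\to\Omega Y$ has a section. In the same way $\Omega N$ is built by attaching the $\gr_pN(\eta)$, and its indecomposables are $N(\eta)$.

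(ii) First suppose that $(Y,N)=(\B X,\B M)$ for a normal $\infty$-operad $X$ and a normal $\infty$-algebra $M$, with the filtrations by codimension. The structure maps of $\gr Y$ and $\gr N$ are obtained by applying $F(-\otimes o)$ to those of $X$ and $M$. So they are quasi-isomorphisms by Lemma~\ref{L:F}. Then $\gr Z\to\gr Z'$ and $\gr V\to\gr V'$ are quasi-isomorphisms of normal collections. By~\eqref{E:gr} and Lemma~\ref{L:F}, the units are quasi-isomorphisms at $C$ and at $\eta$.

In general, take $(X,M)=(\cB Y,\cB N)$, using Lemma~\ref{L:strong}. By Theorem~\ref{T:lin}(iii) and Remark~\ref{R:filt}, the map $\iota:(Y,N)\to(\B X,\B M)$ is a filtered quasi-isomorphism for filtrations preserved by the structure maps. So $\cB\iota$ is a quasi-isomorphism, and by~\eqref{E:gr} for these filtrations so is $\Omega\iota$. By the first case and naturality, the units for $(Y,N)$ are quasi-isomorphisms at $C$ and at $\eta$. They are maps of $\infty$-operads and of $\infty$-algebras, so they are quasi-isomorphisms everywhere. The argument for $j$ does not involve $N$.
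\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
For an $\infty$-algebra $M$ over an $\infty$-operad $X$, put
$$WX=\cB\B(X\otimes E),\quad WM=\cB\B(M\otimes E),\quad Q_X=LWX,\quad R_XM=LWM.$$
All of this is functorial in the pair $(X,M)$. The counit and~\eqref{E:normalise} give a natural quasi-isomorphism $q:(WX,WM)\to(X,M)$. By Theorem~\ref{T:bar} and Lemma~\ref{L:Omega}, $Q_X$ is good and cofibrant, and we have natural quasi-isomorphisms
\begin{equation}\label{E:units}
WX\to\Nv Q_X,\qquad WM\to\Nv(WX,R_XM).
\end{equation}
Evaluating at corollas and at $\eta$, we see that a quasi-isomorphism of pairs $(X,M)$ induces one of strict pairs $(Q_X,R_XM)$. So $R_X$ defines a functor $\Alg(X)\to\sAlg(Q_X)$. For a quasi-isomorphism $f:X\to X'$, the map of pairs $(X,M)\to(X',f_!M)$ gives
\begin{equation}\label{E:R1}
R_X\simeq Q_f^*\circ R_{X'}\circ f_!,
\end{equation}
where the restriction functor $Q_f^*$ is an equivalence by~(S2).

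Next let $j:X\to\Nv P$ be as in~(ii). Let $v:Q_X\to P$ be the transpose of $jq$. For a $P$-algebra $A$, the map of pairs
$$(WX,W\Nv(X,A))\to(X,\Nv(X,A))\to(\Nv P,\Nv(\Nv P,A))$$
induces a natural map $R_X\Nv(X,A)\to v^*A$. This map and $v$ are quasi-isomorphisms, by~\eqref{E:units} and two-out-of-three. Hence
\begin{equation}\label{E:R2}
R_X\circ\Nv(X,-)\simeq v^*\quad\text{is an equivalence.}
\end{equation}

Now let $X$ be arbitrary, and consider
$$G=q_!\circ\Nv(WX,-):\sAlg(Q_X)\to\Alg(X).$$
The natural quasi-isomorphisms $M\leftarrow q_!WM\to GR_XM$ show that $GR_X\simeq\mathrm{id}$. By~\eqref{E:R1} for $q$, we have
$$Q_q^*\circ R_X\circ G\simeq R_{WX}\circ\Nv(WX,-).$$
The right hand side is an equivalence, by~\eqref{E:R2} for $WX\to\Nv Q_X$. So $R_XG$ is an equivalence. Thus $R_X$ has a left and a right inverse, and is an equivalence. Together with~(S3) this proves~(i). Parts (ii) and~(iii) now follow from~\eqref{E:R2} and~\eqref{E:R1}.
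\end{proof}

\subsection{Operads with identities}
If $X=\Nv P$ for a strict operad with cofibrant underlying complexes, the transpose $Q_X\to P$ of $q$ is a quasi-isomorphism. So $\Alg(\Nv P)\simeq\Alg_{P_+}(\Dk)$, which covers augmented operads.

Now let $m=0$, and let $P$ be any coloured differential graded operad with identities and with cofibrant underlying complexes. Forgetting the special role of the identities, we can form $\Nv P$. For an $\infty$-algebra $M$ over it and a unary corolla $C$, the zigzag $P(C)\otimes M(\eta)\xleftarrow{\sim}M(C)\to M(\eta)$ lets cycles of $P(C)$ act on $H_*M(\eta)$. Call $M$ \emph{unital} if the identities act as identities.

\begin{cor}\label{C:unital}
The full subcategory of $\Alg(\Nv P)$ on the unital $\infty$-algebras is equivalent to $\Alg_P(\Dk)$.
\end{cor}

\begin{proof}
The operad $P'=P\otimes\BE$ is good, by (C3) and because $\BE$ has a counital diagonal. Theorem~\ref{T:strict}(ii) and~(iii) give $\sAlg(P')\simeq\Alg(\Nv P)$, compatibly with the action on homology. On an algebra $A$ over the strict operad $P'$, the identities act by an idempotent $e$. All operations factor through $e$ in each input and in the output. So $A$ is naturally the product of an algebra $eA$ on which $e$ is the identity and a family of complexes $(1-e)A$ with zero operations. This decomposes $\sAlg(P')$ as a product. The unital objects are those for which $(1-e)A$ is acyclic, so they form the first factor. By~(S3) this factor is $\Alg_{P'}(\Dk)\simeq\Alg_P(\Dk)$.
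\end{proof}

\section{Duality for coalgebras over a normal cooperad}\label{S:general}

\begin{theorem}\label{T:general}
Let $Y$ be a normal precooperad, $X$ an $\infty$-operad, and $\kappa:\cB Y\to X$ a quasi-isomorphism of preoperads. Then
$$\kappa_!\cB:\Coalg(Y)\to\Alg(X)$$
is an equivalence of $\infty$-categories.
\end{theorem}

For any $X$ one can take $Y=\B(X\otimes E)$. Over a field of characteristic zero, one can also take for $Y$ any $\infty$-cooperad of~\cite{HM1}, with $X=\cB Y$.

By Theorem~\ref{T:strict}(iii), we may assume for the rest of this section that $X=\cB Y$ and $\kappa$ is the identity. The bar construction of an algebra over $X$ is a coalgebra over $\B X$. We will cut it down to a coalgebra over $Y$. Note that $\iota:Y\to\B X$ is split injective as a map of graded collections, a retraction being given by applying $\pi$ twice.

\subsection{The bar complex relative to $Y$}
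Call a pruning $T\subseteq U$ \emph{shallow} if each $U_\ell$ has at most one vertex. Every morphism $T\to U'$ factors, uniquely up to unique isomorphism, as a shallow pruning $T\subseteq U$ followed by a morphism $U\to U'$ of $\bA$. Here $U$ is obtained from $U'$ by contracting the inner edges which are not edges of $T$.

Let $A$ be an $\Omega Y$-algebra with cofibrant underlying complexes. For $Z=Y$ or $Z=\B X$, define a graded collection
$$JZ(T)=\bigoplus_{[T\subseteq U]\text{ shallow}}\big(Z(U)\otimes A^{\otimes\lambda U}\big)_{\Aut(T\to U)}.$$
The factorisation above gives an isomorphism
\begin{equation}\label{E:J}
\B\Nv(X,A)\cong J(\B X).
\end{equation}
We let $\B_YA=JY$, a direct summand of this graded collection.

\begin{lemma}\label{L:BY}
The structure of $\B\Nv(X,A)$ restricts to that of a strong $\infty$-coalgebra over $Y$ on $\B_YA$. The transpose $\cB\B_YA\to\Nv(X,A)$ of the inclusion is a quasi-isomorphism of $\infty$-algebras over $X$.
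\end{lemma}

\begin{proof}
We describe the structure in terms of~\eqref{E:J}. Consider an element $z\otimes a$ in the summand of $T\subseteq U$, with $z\in\B X(U)$ in the summand of $U\to U'$.

(a) For a pruning $S\subseteq T$, the map $\tau^S$ is given by $\theta:\B X(U)\to\B X(S)\otimes\bigotimes_{\ell\in\lambda S}\B X(U_\ell)$.

(b) The coaction is a sum over the faces $T'$ between $T$ and $U'$. Factor $T'\to U'$ as a shallow pruning $T'\subseteq U''$ followed by a morphism of $\bA$. Then $U''$ lies between $U$ and $U'$. So the coaction is obtained by forming $\delta z=\sum[U\to U'',z'']$, and then summing over the shallow prunings $T'\subseteq U''$ through which $T\to U''$ factors.

(c) The internal differential and the inner faces of $U'$ together give the differential of $\B X(U)\otimes A^{\otimes\lambda U}$. Each remaining term removes a top vertex $v$ of $U'$. Let $U''$ be the face of $U'$ obtained from $U$ by restoring the output edge of $v$, if it was contracted. Then $v$ is a top vertex of $U''$, and $T\subseteq\partial_vU''$ is shallow. So these terms are obtained as follows. Form $\delta z$, and sum over the top vertices $v$ of $U''$ for which $T$ is a shallow pruning of $\partial_vU''$. Apply
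$$\theta:\B X(U'')\to\B X(\partial_vU'')\otimes\B X(C_v),$$
and let the second factor act on $A$ through the map of degree $-1$
$$\B X(C_v)\xrightarrow{\ \pi\ }X(C_v)\otimes o(C_v)\xrightarrow{\ j\otimes\partial_r\ }\Omega Y(C_v),$$
where $r$ is the face $\eta\to C_v$.

The factors which remain in $\B X$ are in each case obtained from $z$ by $\partial$, $\delta$ and $\theta$ only. These maps preserve $Y$. So $JY$ is a precoalgebra over $Y$, the axioms being inherited from $J(\B X)$.

Suppose that $Z$ has an admissible filtration preserved by $\theta$. Give $Z_p(U)\otimes A^{\otimes\lambda U}$ weight at most $p+|U|-|T|$ in $JZ(T)$. In (b) and~(c) the element $z''$ has filtration at most $p+|U|-|U''|$. So $\delta_i$ lowers the weight by at least $i$, and the terms removing a vertex lower it by at least one. By~(a), the maps $\tau$ preserve the weight. The associated graded collection is a summand of $F$ applied to the normal collection $U\mapsto\gr Z(U)\otimes A^{\otimes\lambda U}$. Hence $JY$ is a normal precoalgebra.

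Now use the filtrations for which $Y\to\B X$ is a filtered quasi-isomorphism. By Lemma~\ref{L:F}, $JY\to J(\B X)$ is then one as well. Since $\Nv(X,A)$ is normal, Theorem~\ref{T:lin} shows that the composite
$$\cB\B_YA\to\cB\B\Nv(X,A)\to\Nv(X,A)$$
is a quasi-isomorphism. It is a map of prealgebras over $\varepsilon\circ\cB\iota=\mathrm{id}_X$. So $\B_YA$ is strong by Lemma~\ref{L:strong}.
\end{proof}

\begin{lemma}\label{L:psi}
Let $N$ be a normal precoalgebra over $Y$, and let $A=\Omega N$. The transpose $\psi:N\to\B\Nv(X,A)$ of the unit $\cB N\to\Nv(X,A)$ takes values in $\B_YA$. If $N$ is strong, then $\psi:N\to\B_YA$ is a weak equivalence.
\end{lemma}

\begin{proof}
For any precoalgebra $N'$ over $Z$ with a graded map $N'(\eta)\to A$, define $\rho:N'\to JZ$ as follows. Apply $\delta$, keep the summands of the shallow prunings $T\subseteq U$, apply $\tau^U$, and map each factor $N'(\eta)$ to $A$.

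Take $N'=\B\Nv(X,A)$ with the map $\pi:N'(\eta)\to A$. On the summand of $T\to U'$, the maps $\pi$ kill all terms except the one in which $U\to U'$ lies in $\bA$. So $\rho$ is the isomorphism~\eqref{E:J}. Since $(\iota,\psi)$ is a map of pairs, we have $\rho\psi=J(\iota)\rho$, where the second $\rho$ is defined using $\pi\psi$. This proves the first claim.

The unit now factors as $\cB N\to\cB\B_YA\to\Nv(X,A)$. If $N$ is strong, Lemmas~\ref{L:Omega} and~\ref{L:BY} show that the first map is a quasi-isomorphism. Apply Theorem~\ref{T:lin}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By Lemmas~\ref{L:Omega}(ii) and~\ref{L:BY}, the functors $\Omega$ and $\B_Y$ descend to $\Coalg(Y)$ and $\sAlg(\Omega Y)$. Lemma~\ref{L:psi} gives $\B_Y\Omega\simeq\mathrm{id}$. Lemma~\ref{L:BY} gives $\cB\B_Y\simeq\Nv(X,-)$, which is an equivalence by Theorem~\ref{T:strict}(ii). So $\B_Y$ has a left and a right inverse. Hence it is an equivalence, and so is $\cB$.
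\end{proof}

\section{Algebras up to homology}\label{S:homology}

In~\cite{HM2}, the dendroidal homology of $M$ is defined as the homology of $\B M(\eta)$. Over a ring we put
$$DH_*(M)=H_*\big(\B(M\otimes E)(\eta)\big).$$
By Theorem~\ref{T:lin}(i), this agrees with $H_*(\B M(\eta))$ when $M$ is normal. Recall that the Andr\'e--Quillen homology of a strict algebra is the homology of the indecomposables of a cofibrant replacement.

\begin{theorem}\label{T:homology}
(i) For every $\infty$-algebra $M$ over an $\infty$-operad $X$, the graded module $DH_*(M)$ is the Andr\'e--Quillen homology of the corresponding strict algebra $R_XM$.

(ii) Let $\kappa:\cB Y\to X$ be as in Theorem~\ref{T:general}. Let $\mathcal C$ be the category of normal precoalgebras over $Y$ whose structure maps are quasi-isomorphisms. Then the localisation of $\mathcal C$ at the quasi-isomorphisms is equivalent to the localisation of $\Alg(X)$ at the maps inducing isomorphisms on $DH_*$.
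\end{theorem}

\begin{proof}
(i) By Lemma~\ref{L:Omega}(i), the algebra $R_XM=\Omega\B(M\otimes E)$ is cofibrant and has indecomposables $\B(M\otimes E)(\eta)$.

(ii) Since $DH_*$ depends only on the underlying presheaf, we may again assume that $X=\cB Y$. Let $N$ be in $\mathcal C$ and put $A=\Omega N$. The map of Lemma~\ref{L:BY} has a transpose $\Omega\B_YA\to A$, which is a quasi-isomorphism by Lemma~\ref{L:Omega}(ii). Its source and target are cofibrant, and taking indecomposables is a left Quillen functor. So it induces a quasi-isomorphism $(\B_YA)(\eta)\to N(\eta)$.

The composite $\Omega N\to\Omega\B_YA\to A$ is the identity. Hence $\psi:N\to\B_YA$ is a quasi-isomorphism at $\eta$. Both objects belong to $\mathcal C$, so $\psi$ is a quasi-isomorphism at every tree. Thus each object of $\mathcal C$ is naturally quasi-isomorphic to a strong $\infty$-coalgebra. Inverting quasi-isomorphisms in $\mathcal C$ is therefore the same as inverting them in $\Coalg(Y)$.

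For strong $N$, Theorem~\ref{T:lin}(iii) gives $DH_*(\cB N)\cong H_*(N(\eta))$. So the equivalence of Theorem~\ref{T:general} matches the quasi-isomorphisms with the maps inducing isomorphisms on $DH_*$.
\end{proof}

Over a field of characteristic zero, $\mathcal C$ is the category of conilpotent $\infty$-coalgebras of~\cite{HM2}, by Remark~\ref{R:zero}. This gives the last statement in the introduction.

\appendix
\section{Cofibrant complexes and strict algebras}

\subsection{Cofibrant complexes}\label{A:cof}
Let $G$ be a finite group. A complex $V$ of $k[G]$-modules is \emph{cofibrant} over $G$ if the complex $\Hom_G(V,-)$ preserves surjective quasi-isomorphisms. These are the cofibrant objects of the projective model structure~\cite[Section~2.3]{Ho}. We use the following facts.
\begin{itemize}
\item[(C1)] Cofibrant complexes are closed under sums, retracts and restriction to subgroups. If $V$ has an exhaustive filtration $0=V_{-1}\subseteq V_0\subseteq\cdots$ with cofibrant quotients, then $V$ is cofibrant, and the filtration splits after forgetting the differential.
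\item[(C2)] If $V$ is cofibrant, then $V\otimes_G-$ preserves acyclic complexes. A quasi-isomorphism between cofibrant complexes is an equivariant homotopy equivalence.
\item[(C3)] Let $H$ be a normal subgroup of $G$. If $U$ is cofibrant over $G/H$, and $V$ is a $G$-complex which is cofibrant over $H$, then $U\otimes V$ is cofibrant over $G$.
\item[(C4)] If $Z(C)$ is cofibrant over $\Aut C$ for each corolla $C$, then $\bigotimes_vZ(C_v)$ is cofibrant over $\Aut T$ for each tree $T$.
\end{itemize}
The first two are standard. The third follows from
$$\Hom_G(U\otimes V,-)=\Hom_{G/H}(U,\Hom_H(V,-)).$$
For the fourth, write $T=C\circ(T_\ell)$ and use induction, applying (C3) to the kernel $\prod_\ell\Aut T_\ell$ of $\Aut T\to\Aut C$.

\subsection{Strict algebras}
The Barratt--Eccles operad $\BE$ has for $\BE(n)$ the normalised bar resolution of $k$ over $\Sigma_n$. It has a counital diagonal, and acts naturally on the normalised cochains of simplicial sets~\cite{BF}.

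Let $O$ be a coloured differential graded operad with identities, such that each $O(C)$ is cofibrant over $\Aut C$ and $O\otimes\BE\to O$ has a section. An example is $O=P_+$ for a good strict operad $P$.
\begin{itemize}
\item[(S1)] The $O$-algebras form a cofibrantly generated model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections~\cite[Section~3]{BF}. The proof uses the tensor product with the cochains on $\Delta^1$ as a path object, and is unaffected by colours; cf.~\cite[Section~2]{BM}. Cofibrant algebras have cofibrant underlying complexes~\cite[Section~6]{WY}.
\item[(S2)] A quasi-isomorphism between two such operads induces a Quillen equivalence between their categories of algebras~\cite[Section~4]{BM}.
\item[(S3)] The localisation of the category of $O$-algebras at the quasi-isomorphisms is the $\infty$-category $\Alg_O(\Dk)$ of algebras over the enriched $\infty$-operad defined by $O$. This is Haugseng's rectification theorem~\cite{Ha}, which applies to any $\Sigma$-cofibrant operad whose algebras carry the transferred model structure.
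\end{itemize}

\begin{thebibliography}{99}

\bibitem{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem{BM} C.~Berger and I.~Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. 431 (2007), 31--58.

\bibitem{C} M.~Ching, \emph{Bar-cobar duality for operads in stable homotopy theory}, J. Topol. 5 (2012), 39--80.

\bibitem{DH} G.~Drummond-Cole and J.~Hirsh, \emph{Model structures for coalgebras}, Proc. Amer. Math. Soc. 144 (2016), 1467--1481.

\bibitem{F} B.~Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. 504 (2009), 125--188.

\bibitem{FG} B.~Fresse and L.~Guerra, \emph{On a notion of homotopy Segal $E_\infty$-Hopf cooperad}, arXiv:2011.11333.

\bibitem{Ha} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv preprint, 2019.

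\bibitem{He} G.~Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem{HeM} G.~Heuts and I.~Moerdijk, \emph{Simplicial and dendroidal homotopy theory}, Springer, 2022.

\bibitem{Hi} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001), 209--250.

\bibitem{HM1} E.~Hoffbeck and I.~Moerdijk, \emph{Homology of infinity-operads}, Ann. Inst. Fourier 75 (2025), 929--965.

\bibitem{HM2} E.~Hoffbeck and I.~Moerdijk, \emph{Koszul duality for algebras over infinity-operads}, arXiv:2602.08851, version of February 2026.

\bibitem{Ho} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem{LR} B.~Le Grignou and V.~Roca i Lucio, \emph{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem{Le} T.~Leinster, \emph{Homotopy algebras for operads}, arXiv:math/0002180.

\bibitem{Li} M.~Livernet, \emph{Koszul duality of the category of trees and bar construction for operads}, arXiv:1102.3622.

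\bibitem{PRY1} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem{PRY2} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem{V} B.~Vallette, \emph{Homotopy theory of homotopy algebras}, Ann. Inst. Fourier 70 (2020), 683--738.

\bibitem{WY} D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018), 153--203.

\end{thebibliography}

\end{document}
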